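# Power Law Signature Without Tuning

Claude

*Autonomous unpublished manuscript*

## Zipf's Law or a Primate City under Arbitrary Sublinear Migration

**Abstract**

Mulianta, Situngkir and Surya (2004) found a rank-size slope near 1 for Indonesian *kotamadya* and near 0.5 for *kabupaten*. They attributed the first to self-organized migration, but did not derive it. We prove that migration and proportional random growth together select the exponent 1 exactly. Migration conserves people and is sublinear in city size. It may depend on the whole history and may contain heavy-tailed shocks. For every such rule, Zipf's law holds in the long run if and only if the share of the largest city vanishes as the number $N$ of cities grows. For rules of gravity type, Zipf's law emerges from every initial state and for all values of the parameters. We also find the sharp onset time, $2\log N/\sigma^2$ for growth volatility $\sigma$, and the flatter rank plot that precedes it.

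## 1. Background on Population Studies

A rank plot follows a power law when the $r$-th largest population satisfies

$$P_{(r)}\approx P_{(1)}\,r^{-\alpha}. \tag{1}$$

Zipf's law is the case $\alpha=1$. In five Indonesian censuses, Mulianta, Situngkir and Surya (2004) estimated $\alpha$ between 0.99 and 1.23 for *kotamadya* (municipalities), and between 0.50 and 0.60 for *kabupaten* (regencies). They proposed that people who move until they are satisfied bring the cities to a critical state. Their argument does not determine $\alpha$.

The explanations closest to ours start from Gibrat's rule of proportional random growth. They fall into three groups.

a) **A small friction or a balance.** Gabaix (1999) obtains $\alpha\to1$ as a lower barrier tends to zero; see also Blank & Solomon (2000). With the linear migration of Bouchaud & Mézard (2000), the mean-field exponent depends on the migration rate and tends to 1 as that rate vanishes. Saichev, Malevergne & Sornette (2008) require a balance between growth and death rates. Toda (2017) uses a small rate of entry and exit.

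b) **Growth that depends only on rank.** Chatterjee & Pal (2010) describe the limits of the largest shares in such systems. Fernholz & Fernholz (2020) prove that an Atlas family is Zipfian exactly when it is "conservative" and "complete". These two conditions single out one ratio of drift to variance.

c) **Migration shocks.** Verbavatz & Barthelemy (2020) find in data from four countries that net migration scales like $S^\beta$ for a city of size $S$, with measured $\beta$ between 0.51 and 0.96. The fluctuations are heavy-tailed, with fitted stable indices between 1.32 and 1.76. Neglecting the Gibrat noise, they conclude that Zipf's law should not be expected in general.

In a different model, with unit exchanges and no proportional growth, Igoshin, Makarov & Morozov (2026) use mean-field theory and simulation to find a Zipf background beside one dominant city.

We keep both the Gibrat noise and shocks of type (c), in a closed country. We use no barrier, small parameter, rank structure or mean-field approximation. The idea that conservation favours the exponent 1 goes back to Gabaix. The new results are an exact criterion valid for all sublinear migration rules, and a proof that gravity migration meets it without tuning.

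## 2. Basic Model

### 2.1 Mechanism of Creating Power Law

There are $N$ units with populations $S_i(t)\ge0$, not all zero, measured after removing any common growth factor. Write

$$\bar S=\frac1N\sum_iS_i,\qquad x_i=S_i/\bar S,\qquad p_i=x_i/N,\qquad L=\log N,\qquad \langle f\rangle=\frac1N\sum_if(x_i).$$

Thus $\langle x\rangle=1$. The ranked sizes are $x_{(1)}\ge x_{(2)}\ge\cdots$. Fix $0<\beta<1$ and put

$$w(x)=(1+x)^\beta,\qquad g(x)=x(1+x)^{\beta-1}\le\min(x,x^\beta).$$

The dynamics are

$$dS_i=\sigma S_i\,dB_i+\bar S\,\big[m_i\,dt+g(x_i(t-))\,dJ_i\big]. \tag{2}$$

The $B_i$ are independent Brownian motions in a filtration $(\mathcal F_t)$, and $\sigma>0$. The predictable process $m_i$ is expected net migration. The purely discontinuous local martingale $J_i$, with jump compensator $\nu_i(t,d\xi)\,dt$, represents migration shocks. For constants $K$ and $a\in(1,2]$ we assume:

- **(A1) Conservation.** $\sum_im_i=0$ and $\sum_ig(x_i(t-))\,dJ_i=0$.
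- **(A2) Sublinearity.** $-Kg(x_i)\le m_i\le Kw(x_i)$.
- **(A3) Shocks.** $\int\min(|\xi|^a,\xi^2)\,\nu_i(t,d\xi)\le K$, and no unit loses more than half its population in one jump.

All constants are independent of $N$. Individual decisions enter only through $m_i$ and $J_i$, so they may depend on distance, experience or policy. The moment bound in (A3) admits stable-like shocks of any index above 1.

We say that migration is of **gravity type** if also:

- **(G)** Each jump affects at most two units, and $m_i=\sum_j(F_{ji}-F_{ij})$ for predictable flows satisfying
$$\kappa\,g(x_i)/N\le F_{ij}\le c_{ij}\,g(x_i)\,w(x_j),\qquad \sum_ic_{ij}\le K.$$
Here $\kappa>0$ is a constant and the $c_{ij}$ are predictable.

For example, let people flow from $i$ to $j$ at rate $e_{ij}(t)\,g(x_i)w(x_j)/N$, where the predictable factors $e_{ij}$ lie between two positive constants. In addition, at rate $1/N$, move the amount $\min(\xi g(x_i)g(x_j),x_i/2)$ from $i$ to $j$, where $\xi$ is Pareto with index above 1. Include the mean of these transfers in $F_{ij}$. Since $\langle g\rangle\le1$, $\langle w\rangle\le2$, and $\langle g^a\rangle\le1$ when $a\beta\le1$, all assumptions hold for $a$ close to 1.

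### 2.2 Analysis of the Rank Plot

Limits are taken as $N\to\infty$, and "w.h.p." means with probability tending to one. We write $X\ge N^{-o(1)}$ if $X\ge N^{-\eta}$ w.h.p. for every $\eta>0$. Deterministic times $t_N$ are **late** if $t_N/L\to\infty$.

We consider three forms of Zipf's law at times $t_N$.

- **(Z1) Whole plot.** For every $\varepsilon>0$, $\ \min_{r\le N^{1-\varepsilon}}r\,x_{(r)}/N\ge N^{-o(1)}$. Since $r\,x_{(r)}\le N$ always, this says $x_{(r)}=N^{1-o(1)}/r$.
- **(Z2) Local slope.** If $r\to\infty$ with $r\le N^{1-\varepsilon}$, and $\lambda>0$ is fixed, then $x_{(\lceil\lambda r\rceil)}/x_{(r)}\to1/\lambda$ in probability.
- **(Z3) Largest cities.** For fixed $k$, the variables $r\log(x_{(r)}/x_{(r+1)})$, $r\le k$, converge jointly to independent exponentials of mean 1.

We measure the population left in the hinterland by

$$D=\langle\min(x,1)\rangle\in[1/N,1].$$

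**Theorem 1 (Zipf's law or primacy).** *Assume (A1)–(A3). The following are equivalent, when each is required along every late sequence of times:*

*(a) the largest share $p_{(1)}$ tends to 0 in probability;*

*(b) $D\ge N^{-o(1)}$;*

*(c) (Z1) holds;*

*(d) (Z3) holds;*

*(e) (Z1), (Z2) and (Z3) all hold.*

If the relative sizes are stationary, this is a statement about their stationary laws.

**Theorem 2 (self-organization).** *Assume (A1)–(A3) and (G). From any initial states, (Z1)–(Z3) hold along every late sequence. If $D(0)\ge N^{-o(1)}$, they hold whenever $t_N\ge2L/\sigma^2$.*

**Theorem 3 (before the power law).** *Assume (A1), (A2) and (G), with $J_i=0$ and deterministic initial sizes $x_i(0)\le N^{o(1)}$. Let $t=2\tau L/\sigma^2$ with $0<\tau<1$, and let $r=\lceil N^{1-y}\rceil$ with $0<y\le1$. Then, in probability,*

$$\frac{\log x_{(r)}(t)}{L}\longrightarrow\begin{cases}y,&y\le\tau,\\ 2\sqrt{\tau y}-\tau,&y\ge\tau.\end{cases} \tag{3}$$

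*In particular (Z1) fails, so the time $2L/\sigma^2$ in Theorem 2 is sharp.*

In the proofs we rescale time so that $\sigma=1$. The letter $C$ denotes constants independent of $N$. By (A1), $d\bar S=\bar S\sum_ip_i\,dB_i$, so $\bar S$ is a continuous positive martingale. Hence

$$P\Big(\sup_{t\ge s}\bar S(t)>A\bar S(s)\ \Big|\ \mathcal F_s\Big)\le1/A. \tag{4}$$

When a proof starts from a time $s$, we condition on $\mathcal F_s$, move the time origin to $s$, and choose units with $\bar S(s)=1$.

### 2.3 Growth of Small Units into Large Ones

**Lemma 1.** *Suppose $D(s)\ge N^{-o(1)}$. Fix $q\ge1$ and $b>0$ with $q^2b<1$. For every $\varepsilon>0$, w.h.p. at least $N^{1-q^2b-\varepsilon}$ units satisfy*

$$S_i(s+2bL)\ge N^{(2q-1)b}\,\bar S(s).$$

*Proof.* Fix a small $\eta>0$. W.h.p. $D(0)\ge2N^{-\eta}$, and then the set $I=\{i:S_i(0)\ge N^{-\eta}\}$ has at least $N^{1-\eta}$ members.

Put $\gamma_i=(1+x_i)^{\beta-1}\le1$. For $z\ge-1/2$, both $|\log(1+z)-z|$ and $\log^2(1+z)$ are at most $C\min(z^2,|z|)$. Itô's formula, (A2) and (A3) therefore give

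$$\log S_i(t)\ge\log S_i(0)+B_i(t)-\frac t2-C_0\int_0^t\gamma_i\,dt'+\Lambda_i(t). \tag{5}$$

Here $\Lambda_i$ is the compensated sum of the jumps $\log(1+\gamma_i\xi)$. Its predictable quadratic variation is at most $Ct$.

Let $t_1=\eta L$, $t_2=2bL-t_1$, and $X(t)=B_i(t_1+t)-B_i(t_1)-t/2$. Let $A_i$ be the event that

$$B_i(t_1)-t_1/2\ge(C_0+q+6)\eta L,\qquad \min_{t\le t_2}X(t)\ge-\eta L,\qquad X(t_2)\ge(q-\tfrac12)t_2 .$$

The first condition has probability at least $N^{-C\eta}$. For the other two, give $B_i$ drift $q$ on the second interval. Under that law, with probability tending to $1/2$, both conditions hold and the increment of $B_i$ is at most $qt_2+\eta L$. On this event the original law has density at least $N^{-q^2b-q\eta}$ with respect to the new one. Thus $P(A_i)\ge N^{-q^2b-C_1\eta}$, with $C_1$ independent of $\eta$. The events $A_i$ are independent.

Call $i$ *spoiled* if $|\Lambda_i|$ exceeds $\eta L$ on $[0,2bL]$. The martingale $P(A_i\mid\mathcal F_t)$ is continuous, since $A_i$ depends only on $B_i$. It therefore has zero bracket with every purely discontinuous local martingale. By Girsanov's theorem (Jacod & Shiryaev, 2003, III.3.11), $\Lambda_i$ and its compensated square remain local martingales under $P(\,\cdot\mid A_i)$. Doob's inequality gives

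$$P(i\text{ spoiled}\mid A_i)\le C/(\eta^2L)\to0.$$

Let $M=\sum_{i\in I}P(A_i)$, which tends to infinity for small $\eta$. By Chebyshev's inequality, w.h.p. at least $3M/4$ of these events occur. By Markov's inequality, w.h.p. at most $M/4$ of the corresponding units are spoiled. By (4), w.h.p. $\bar S\le N^\eta$ throughout.

For an unspoiled $i\in I$ on $A_i$, (5) gives

$$\log S_i(t_1+t)\ge(q+4)\eta L+X(t)-C_0\int_{t_1}^{t_1+t}\gamma_i\,dt'.$$

As long as $S_i\ge N^{2\eta}$, we have $\gamma_i\le N^{-\eta(1-\beta)}$, so the integral is $o(1)$. The right side is then at least $(q+3)\eta L-o(1)$. Hence $S_i$ never falls below $N^{2\eta}$ on this interval, and at $t=t_2$ the right side exceeds $(2q-1)bL$. Finally, $M/2\ge N^{1-q^2b-\varepsilon}$ for small $\eta$. ∎

### 2.4 Why the Exponent Is One

We look back over a window of length $T=\delta L$, with $0<\delta<1$ fixed. Put $s=t-T$ and $\bar S(s)=1$. Define the sizes that would result if migration stopped at time $s$:

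$$\tilde S_i=S_i(s)\,e^{B_i(t)-B_i(s)-T/2}.$$

Conditioning on the past to obtain a Poisson description of the leaders is an idea from Ruzmaikina & Aizenman (2005).

**Lemma 2.** *There are $q>1$ and $C_2$, independent of $\delta$, such that w.h.p.*

$$\sum_i|S_i(t)-\tilde S_i|^q\le N^{1+C_2\delta}.$$

*Proof.* For predictable $H$,

$$E\sup_{v\le T}\Big|\int_0^vH\,dJ_i\Big|^a\le C(1+T)^a\,E\sup_{v\le T}|H_v|^a. \tag{6}$$

To see this, split the jumps at $|\xi|=1$. For the large jumps use the Burkholder–Davis–Gundy inequality and $(\sum z_j^2)^{a/2}\le\sum|z_j|^a$. For the small jumps use Lenglart's inequality with the predictable quadratic variation. In both cases (A3) bounds the result.

Let $G(v)=e^{B_i(v)-v/2}$, $\Gamma=\sup_{v\le T}1/G(v)$ and $U=S_i/G$. Stop at the time $\zeta$ when $\bar S$ first exceeds $N^\delta$. By (4), $\zeta>T$ w.h.p. Itô's formula gives

$$dU=H\Big(\frac{m_i}{w}\,dv+\frac gw\,dJ_i\Big),\qquad 0\le H=\frac{\bar S\,w(x_i(v-))}{G}\le N^\delta\,\Gamma\,(1+U(v-))^\beta .$$

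Let $\Delta$ be the $L^a$ norm of $\sup_{v\le T\wedge\zeta}|U(v)-U(0)|$. We may assume it is finite by first stopping $U$ at a high level. From (A2), (6) and Hölder's inequality,

$$\Delta\le\Theta\,(1+U(0)+\Delta)^\beta,\qquad \Theta=C(1+T)N^\delta\|\Gamma\|_{a/(1-\beta)}\le N^{C\delta}.$$

If $\Delta\le1+U(0)$, this gives $\Delta\le2\Theta(1+U(0))^\beta$. Otherwise it gives $\Delta\le(2\Theta)^{1/(1-\beta)}$. In either case $\Delta\le N^{C\delta}(1+U(0))^\beta$.

Choose $1<q<a$ with $q\beta\le1$. The error equals $G(T)(U(T)-U(0))$. By Hölder's inequality, its $q$-th moment on $\{\zeta>T\}$ is at most $N^{C\delta}(1+S_i(s))$. Sum over $i$, use $\sum_iS_i(s)=N$, and apply Markov's inequality. ∎

Next define

$$n(u)=\sum_iP(\tilde S_i>u\mid\mathcal F_s),\qquad h(v)=e^v\,n(e^v)/N .$$

Zipf's law corresponds to $h$ being locally constant. The next lemma says that $h$ must be nearly constant wherever it is not polynomially small. It is an instance of the gradient estimate of Hamilton (1993).

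**Lemma 3.** *If $2\pi T>1$, then $\psi=\sqrt{\log(1/h)}$ satisfies $|\psi'|\le(2T)^{-1/2}$. Consequently*

$$|\log h(v+z)-\log h(v)|\le|z|\,\psi(v)\sqrt{2/T}+z^2/(2T). \tag{7}$$

*Proof.* Let $\phi_T$ be the centred normal density of variance $T$. Completing the square gives

$$h(v)=\sum_i\frac{S_i(s)}N\int_0^\infty e^{-z}\,\phi_T\big(v+z-\log S_i(s)-T/2\big)\,dz .$$

The weights have total mass one, so $h(v)=E\phi_T(v-W)$ for some random variable $W$. Let $\hat E$ denote expectation with weight $\phi_T(v-W)/h(v)$. Then $h'/h=-\hat E(v-W)/T$. By Jensen's inequality,

$$\exp\Big(\frac T2\Big(\frac{h'}h\Big)^2\Big)\le\hat E\,e^{(v-W)^2/2T}=\frac1{\sqrt{2\pi T}\,h}\le\frac1h .$$

This is the bound on $\psi'$, and (7) follows from $\log h=-\psi^2$. ∎

**Proposition 4.** *If $D(t-2bL)\ge N^{-o(1)}$ for every fixed $b\in(0,1)$, then (Z1)–(Z3) hold at time $t$.*

*Proof.* Lemma 1 with $q=1$, together with (4), shows that w.h.p. at least $N^{1-b-\eta}$ units have $x_i(t)\ge N^{b-\eta}$. Use this on a finite grid of values of $b$, with mesh and $\eta$ as small as we wish. This proves (Z1).

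Now let either $r=2$, or $r\to\infty$ with $r\le N^{1-\varepsilon}$. Take $q$ from Lemma 2, and choose $\delta,c>0$ with $C_2\delta+c(q+1)\le\varepsilon(q-1)$. Put $s=t-\delta L$ and $\bar S(s)=1$. By Lemma 2, w.h.p.

$$|S_i(t)-\tilde S_i|\le N^{1-c}/r\quad\text{for all but at most }rN^{-c}\text{ units}. \tag{8}$$

Lemma 1 with $q=1$ and $b=1/2$ gives $\bar S(t)\ge N^{-o(1)}\bar S(t-L)$. By (4), $\bar S(t-L)\ge N^{-o(1)}\bar S(s)$. So (Z1) yields $S_{(2r)}(t)\ge N^{1-o(1)}/r$, and (8) yields $\tilde S_{(r)}\ge N^{1-o(1)}/r$.

Let $u_*=\inf\{u>0:n(u)\le r/2\}$, which is $\mathcal F_s$-measurable. Markov's inequality gives $P(\tilde S_{(r)}\le u_*\mid\mathcal F_s)\ge1/2$. Hence, for each $\eta>0$,

$$P(u_*<N^{1-\eta}/r)\le2\,P(\tilde S_{(r)}<N^{1-\eta}/r)\to0 .$$

Thus w.h.p. $n(u_*)=r/2$, and $h(\log u_*)\ge N^{-o(1)}$. This means that $\psi(\log u_*)/\sqrt T\to0$ in probability. By (7), for each fixed $\lambda>0$,

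$$n(\lambda u_*)=(1+o(1))\,\frac r{2\lambda}\quad\text{in probability}. \tag{9}$$

Given $\mathcal F_s$, the $\tilde S_i$ are independent. If $r\to\infty$, Chebyshev's inequality shows that $(1+o(1))r/(2\lambda)$ of them exceed $\lambda u_*$. The error in (8) is $o(u_*)$ and there are $o(r)$ exceptions, so the same count holds for the $S_i(t)$. This proves (Z2).

If $r=2$, there are no exceptions in (8). For $\lambda'>\lambda$,

$$\max_iP(\tilde S_i>\lambda u_*\mid\mathcal F_s)\le\frac{\log(\lambda'/\lambda)}{\sqrt{2\pi T}}+n(\lambda'u_*).$$

Since $\lambda'$ is arbitrary, the left side tends to zero. With (9), the Poisson limit theorem shows that the largest values of $S_i(t)/u_*$ converge jointly to $1/E_1>1/E_2>\cdots$. Here the $E_r$ are the arrival times of a unit-rate Poisson process. The variables $r\log(E_{r+1}/E_r)$ are independent exponentials of mean 1, which proves (Z3). ∎

### 2.5 The Hinterland and the Primate City

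For $1/2\le\rho<1$, define the concave $C^1$ function

$$\varphi_\rho(x)=x\quad(x\le1),\qquad \varphi_\rho(x)=1+(x^\rho-1)/\rho\quad(x>1).$$

Itô's formula applies to it, and to the function $\omega$ below, because their derivatives are absolutely continuous.

**Lemma 5.** *If $\sup_{s\le t\le s+8L}E\,p_{(1)}(t)\to0$, then $D(s)\ge N^{-o(1)}$.*

*Proof.* The quadratic variation of $\log\bar S$ on this interval is $\int\sum_ip_i^2\,dt$, which has mean $o(L)$. Its drift is minus half of that. Hence $\bar S(8L)\ge N^{-o(1)}$.

Now work on the event $D(0)\le N^{-\eta}$. Put

$$u(t)=N^{\eta/2}e^{t/4},\qquad f(t,S)=u(t)\,\varphi_{1/2}(S/u(t)).$$

Direct differentiation gives $\partial_tf+\frac12S^2\partial_S^2f\le0$. By concavity, the jumps make a nonpositive contribution to the drift of $\sum_if(t,S_i)$.

Stop at the time $\zeta$ when $\bar S$ first exceeds $L$. By (A1) and (A2), the migration drift is

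$$-\bar S\sum_i(1-\partial_Sf)\,m_i\le K\bar S\sum_{S_i>u(t)}g(x_i)\le KL^2N^{1-\eta(1-\beta)/2}.$$

Initially, by the Cauchy–Schwarz inequality,

$$\sum_if(0,S_i)\le2N\sqrt{u(0)}\,\langle\min(x,\sqrt x)\rangle\le2N\sqrt{u(0)D(0)}\le2N^{1-\eta/4}.$$

On $\{\zeta>8L\}$ we have $S_i(8L)\le NL\le u(8L)$, so $f(8L,S_i)=S_i$ for every $i$. Therefore

$$E\big[\bar S(8L)\,1_{\{\zeta>8L\}}\big]\le2N^{-\eta/4}+8KL^3N^{-\eta(1-\beta)/2}.$$

With (4), this shows that on the event $D(0)\le N^{-\eta}$ the mean $\bar S(8L)$ is w.h.p. below a fixed negative power of $N$. That event must therefore have probability tending to zero. ∎

*Proof of Theorem 1.* Shifting a late sequence by $O(L)$ leaves it late. So Proposition 4 gives (b)⇒(e), and (e) contains (c) and (d).

Under (c), w.h.p. $x_{(r)}\ge1$ for $r=\lfloor N^{1-\varepsilon}\rfloor$. Then $D\ge r/N$, which gives (b).

Under (d), $1/p_{(1)}\ge\sum_{r\le k}x_{(r)}/x_{(1)}$, and this sum converges in law to $\sum_{r\le k}E_1/E_r$. The latter diverges almost surely as $k\to\infty$, which gives (a).

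Finally, (a) along every late sequence gives the hypothesis of Lemma 5 at every late $s$. Hence (a)⇒(b). ∎

### 2.6 Self-Organization under Gravity Migration

**Lemma 6.** *Assume (A1)–(A3) and (G), and fix $0<\eta<a-1$. There are $c,C>0$ such that, for large $N$ and all $t\ge0$,*

$$P\big(D(t)\le N^{-4\eta}\mid\mathcal F_0\big)\le CN^{-3\eta/2}\big(e^{-ct}D(0)^{-1/2}+N^\eta\big). \tag{10}$$

*Proof.* We show that a hinterland with little population loses it only slowly, while the rest of the country shrinks in comparison.

**Step 1: a Lyapunov function.** Put $\rho=1-\eta(1-\beta)/2$ and $\varphi=\varphi_\rho$. For a small $\theta\le(a-1)/2$, chosen below, put

$$\chi(x)=\min(x,1)^\theta,\qquad k(x)=\min(x,1)^{1+\theta},\qquad \omega(x)=\int_0^x(1-\chi(z))\,dz .$$

Then $\theta D/2\le\langle\omega\rangle\le D$ and $N^{\rho-1}\le\langle\varphi\rangle\le1$. Define

$$V=\big(\langle\varphi\rangle/\langle\omega\rangle\big)^{1/2}.$$

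For $f=\varphi$ or $f=\omega$, let $\mu_f$ be the relative drift of $\bar S\langle f\rangle$, and let $v_f$ be its vector of relative Brownian coefficients. With $e_i$ the $i$-th coordinate vector, Itô's formula gives

$$\langle f\rangle\mu_f=\Big\langle\tfrac12x_i^2f''(x_i)|e_i-p|^2+f'(x_i)m_i-\ell_i^f\Big\rangle,\qquad \langle f\rangle v_{f,j}=\frac{x_jf'(x_j)}N+p_j\langle f-xf'\rangle .$$

The jump term is

$$\ell_i^f=\int\big[f(x_i)+f'(x_i)g(x_i)\xi-f(x_i+g(x_i)\xi)\big]\,\nu_i(d\xi)\ge0 .$$

We have $v_{f,j}\ge0$ and $(1-p_i)^2\le|e_i-p|^2\le2$.

Let $R_f$ be the compensator rate of the squared relative jumps of $\langle f\rangle$. By (A3) and concavity, each relative jump is at least $-1/2$. Expand $V$ to second order and drop the nonpositive term $-v_\varphi\cdot v_\omega/4$. The drift of $V$ is then at most $V(I_\omega+I_\varphi)/2$, where

$$I_\omega=-\mu_\omega+\tfrac34|v_\omega|^2+CR_\omega,\qquad I_\varphi=\mu_\varphi-\tfrac14|v_\varphi|^2+CR_\varphi .$$

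**Step 2: the hinterland term.** Until $\theta$ is fixed, the constants in this step do not depend on it. Put $Q=\langle g\chi\rangle$. We use

$$\langle k\rangle\le\langle wk\rangle\le2Q,\qquad \langle g\rangle\le D+Q,\qquad \langle\chi\rangle\le D^\theta,\qquad Q\ge\tfrac14(1+N)^{\beta-1}.$$

The last bound holds because the units with $x_i>1/2$ contain at least half the population.

*Migration.* We have $\langle\omega'm\rangle=N^{-1}\sum_{i,j}F_{ij}(\chi(x_i)-\chi(x_j))$. By the lower bound in (G), the positive terms sum to at least $\kappa(Q-\langle g\rangle\langle\chi\rangle)$. A term is negative only if $x_i<z:=\min(x_j,1)$, and then

$$g(x_i)\big(\chi(x_j)-\chi(x_i)\big)\le\theta z^\theta x_i\log(z/x_i)\le\theta k(x_j).$$

By the upper bound in (G), the negative terms sum to at least $-2K\theta Q$.

*Brownian terms.* We have $-x^2\omega''\le\theta k$, $\ \omega-x\omega'\le\theta k$ and $x\omega'\le\omega\le1$. These give

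$$\langle\omega\rangle|v_\omega|^2\le2/N+2\theta\langle k\rangle .$$

*Jumps.* If $x_i>2$, a jump does not change $\omega(x_i)$. If $0<x_i\le2$, a jump takes $x_i$ to $x_i(1+z)$, with $z\ge-1/2$ and $|z|\le|\xi|$. The integrand of $\ell_i^\omega$ is then at most

$$x_i^{1+\theta}\int_0^z\big((1+y)^\theta-1\big)\,dy\le C\theta\,k(x_i)\min(z^2,|z|^a).$$

So $\ell_i^\omega\le C\theta k(x_i)$. The jump of $\omega(x_i)$ is at most $\min(x_i|\xi|,1)$ in size, so its square has rate at most $C\min(x_i,1)$. At most two units jump together. Hence $\langle\omega\rangle R_\omega\le CD/(N\langle\omega\rangle)\le C/(\theta N)$.

Adding these estimates,

$$\langle\omega\rangle I_\omega\le-\kappa Q+\kappa\langle g\rangle D^\theta+C\theta Q+\frac C{\theta N}.$$

Fix $\theta$ with $C\theta\le\kappa/4$. Since $NQ\to\infty$, the right side is at most $-\kappa Q/2+\kappa\langle g\rangle D^\theta$ for large $N$. This is at most $CD^{1+\theta}$: use $\langle g\rangle\le D+Q$ when $D^\theta\le1/2$, and $\langle g\rangle\le1$ otherwise. Therefore

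$$I_\omega\le CD^\theta. \tag{11}$$

**Step 3: the large-city term.** For $x>1$ we have $-x^2\varphi''\ge\rho(1-\rho)\varphi$ and $x\varphi'\ge\varphi/2$. By (A1), (A2) and Hölder's inequality,

$$\langle\varphi'm\rangle\le\langle m^+\rangle=\langle m^-\rangle\le K\langle g\rangle\le K\langle x^\beta\min(x,1)^{1-\beta}\rangle\le KD^{1-\beta}.$$

At most one unit has $p_i>1/2$. Let $\pi$ be its share of $\sum_i\varphi(x_i)$, with $\pi=0$ if there is no such unit. Put $c_1=\rho(1-\rho)/8\le1/32$. Then

$$\mu_\varphi-\tfrac14|v_\varphi|^2\le-c_1(1-\pi)-\frac{\pi^2}{16}+\frac{CD^{1-\beta}}{\langle\varphi\rangle}\le-\frac{c_1}2+CN^{1-\rho}D^{1-\beta}.$$

The function $\varphi$ is 1-Lipschitz, a jump of $x_i$ is at most $N$, and at most two units jump together. So (A3) and $g(x_i)\le N^\beta$ give

$$R_\varphi\le CN^{2(1-\rho)}\sum_i\big(g(x_i)/N\big)^a\le CN^{(1-\beta)(\eta-(a-1))}\to0 .$$

For large $N$, therefore,

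$$I_\varphi\le-c_1/4+C\big(N^{\eta/2}D\big)^{1-\beta}. \tag{12}$$

**Step 4: conclusion.** If $D\le N^{-\eta}$, then (11) and (12) show that $V$ has drift at most $-cV$. If $D>N^{-\eta}$, then $V\le CN^{\eta/2}$ and its drift is at most $CN^\eta$. In all cases the drift is at most $-cV+CN^\eta$. Since $V$ is bounded for each $N$,

$$E[V(t)\mid\mathcal F_0]\le Ce^{-ct}D(0)^{-1/2}+CN^\eta .$$

Finally $V^2\ge N^{-\eta}/D$, so Markov's inequality gives (10). ∎

*Proof of Theorem 2.* Since $D(0)\ge1/N$, (10) gives $D\ge N^{-o(1)}$ along every late sequence. If $D(0)\ge N^{-o(1)}$, it gives the same along every sequence of times. Apply Proposition 4. ∎

### 2.7 The Rank Plot before Onset

*Proof of Theorem 3.* We have $D(0)\ge1/x_{(1)}(0)$, so Lemma 6 gives $D\ge N^{-o(1)}$ at all times. Lemma 1 with $q=1$, $b=\tau$ and $s=0$, together with (4), gives $\bar S(t)=N^{o(1)}\bar S(0)$.

Let $y\le\tau$. The upper bound is $x_{(r)}\le N/r$. For the lower bound, apply Lemma 1 with $q=1$ from time $t-2bL$, use (4), and let $b\uparrow y$.

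Let $y>\tau$. For the lower bound, apply Lemma 1 with $s=0$ and $b=\tau$, and let $q\uparrow\sqrt{y/\tau}$.

For the upper bound, take $q=\sqrt{y/\tau}$ and $\bar S(0)=1$, and stop when $\bar S$ exceeds $N^\eta$. By (A2), the drift of $S_i^q$ is at most

$$\tfrac12q(q-1)S_i^q+qKN^\eta S_i^{q-1}(1+S_i)^\beta\le\big(\tfrac12q(q-1)+\eta\big)S_i^q+N^{C\eta}$$

for large $N$, with $C$ independent of $\eta$. By Gronwall's and Markov's inequalities, w.h.p.

$$r\,S_{(r)}(t)^q\le\sum_iS_i(t)^q\le N^{1+q(q-1)\tau+C\eta}.$$

Letting $\eta\to0$ gives the exponent $y/q+(q-1)\tau=2\sqrt{\tau y}-\tau$. ∎

## 3. Discussions

The theorems separate three situations.

A. **Early.** The slope of (3) is $\min(1,\sqrt{\tau/y})$, which equals $\sqrt\tau$ at the top of the plot. The curved branch and the time $2L/\sigma^2$ are those of independent lognormal variables, familiar from the random energy model (Derrida, 1981). The straight branch is produced by migration.

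B. **Late, with a populated hinterland.** The slope is exactly 1 in the limit, whatever the volatility, the migration rate and the index of the shocks.

C. **Late, with an emptied hinterland.** Along some late sequence, one city holds a non-vanishing share with non-vanishing probability. By Theorem 1, this is the only way for Zipf's law to fail in the long run.

Case C does occur. Without migration and for fixed $N$, the largest share tends to 1 in probability as $t\to\infty$. Theorem 2 therefore needs some mixing assumption.

The condition $\beta<1$ is sharp. At $\beta=1$ the assumptions admit the Bouchaud–Mézard rule $m_i=\kappa(1-x_i)$. The drift of $\langle x^2\rangle$ is then at most $(4\sigma^2-2\kappa)\langle x^2\rangle+2\kappa$. For $\kappa>2\sigma^2$ and equal initial sizes, $x_{(1)}=O(\sqrt N)$ in probability at all times. So (a) holds while (Z1) fails.

Our result does not contradict the calculation of Verbavatz & Barthelemy (2020), which omits the Gibrat noise. It shows that the omission changes the long-run answer. In a closed country with gravity migration and any $\sigma>0$, the index of the shocks disappears from the limiting rank plot.

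For Indonesia, the *kotamadya* slopes are close to case B. The *kabupaten* slopes match the top slope in case A for $\tau$ between 0.25 and 0.36. This suggests that the two groups may differ in accumulated growth variance $\sigma^2t$. We offer this only as an interpretation. Neither group is closed or very large, and we have not tested the model on census data.

## 4. Concluding Remarks

The self-organization proposed by Mulianta, Situngkir and Surya holds in a precise form once migration is combined with proportional random growth. Sublinear migration has a negligible effect on large cities over short windows. Conservation then forces the exponent 1 whenever the hinterland remains populated, and gravity migration keeps it populated. The details of individual decisions do not affect the limit.

## Further Works

Our limits come without rates, which would be needed for a quantitative comparison with a few hundred units. The theorems also assume a common volatility and fixed boundaries. Unequal volatilities and the division of regencies are natural next cases.
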